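\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liea}{\mathfrak a}
\newcommand{\liem}{\mathfrak m}
\newcommand{\lien}{\mathfrak n}
\newcommand{\lieq}{\mathfrak q}
\newcommand{\lieh}{\mathfrak h}
\newcommand{\lies}{\mathfrak s}
\newcommand{\calE}{\mathcal E}
\newcommand{\calN}{\mathcal N}
\newcommand{\calY}{\mathcal Y}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[Invariant measures and projective factors: a short proof]{Invariant measures and projective factors for actions of higher-rank lattices: a short proof}
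\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown, Rodriguez Hertz, and Wang proved that a $C^{1+\text{H\"older}}$ action of a higher-rank lattice $\Gamma\subset G$ on a compact manifold has an invariant probability measure in dimensions below a number $r(G)$, and is a relatively measure-preserving extension of a projective action in dimensions up to a number $m(G)$. We give a short proof of these theorems in their original generality. The main step estimates how much an orbit segment reveals about the binary digits of a random unipotent translation. No invariant manifolds, leafwise measures, or entropy formulas are used.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

A lattice $\Gamma$ in a higher-rank semisimple Lie group $G$ acts on the flag manifolds $G/Q$, and these actions preserve no probability measure. Brown, Rodriguez Hertz, and Wang \cite{BRHW} showed that in low dimensions the flag manifolds account for every failure of a smooth action to have an invariant measure. Their central principle, that non-resonance implies invariance, is also a main ingredient in the work of Brown, Fisher, and Hurtado on Zimmer's conjecture \cite{BFH}. In this paper we give a new proof of that principle and of the three main theorems of \cite{BRHW}, stated below as Theorems \ref{thm:inv}, \ref{thm:fin}, and \ref{thm:ext}. As in the original, the lattice may be nonuniform and $G$ may have compact or rank-one factors.

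The proof of the principle in \cite{BRHW} uses coarse Lyapunov manifolds, the product structure of entropy, and an Abramov--Rokhlin formula along coarse foliations. These are developed in \cite{Zd} from the theory of Ledrappier and Young \cite{LY}. The projective factors require in addition the high entropy theorem of Einsiedler and Katok \cite{EK} and the measure rigidity argument of Katok and Spatzier \cite{KS}. When the dimension of the manifold is less than the rank of $G$ there is a shorter route, due to Hurtado (see \cite{Can}) and extended to $C^1$ actions in \cite{BDZ} by means of the invariance principle of Ledrappier and Avila--Viana \cite{Led,AV}. For simple $G$, that route reaches $r(G)$ only in type $A$.

Our argument runs as follows. We translate a random point of the suspension space by an element $u_{-t}$ of a root group, with $t$ uniform in $[0,1)$, and try to recover $t$. Let $a$ be a diagonal element commuting with $u_t$. Then $t$ is a conserved quantity for $a$, so an $a$-orbit segment of length $2n$ carries only $o(n)$ information about $t$. If the root is non-resonant, this segment essentially determines $n$ steps of the orbit under a second element $b$, which doubles $t$. If the measure were not $u_t$-invariant, each of these $n$ steps would reveal a definite amount about one more binary digit of $t$. This is a contradiction.

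Several of the ingredients have earlier sources. The use of an element centralizing the root group goes back to \cite{KS}; see also \cite{EL}. Closest to our argument is the recent preprint of Gonen Cohen \cite{GC}. Using features of $p$-adic geometry, it proves a quantitative non-resonance principle for split $p$-adic groups, by an entropy computation conditioned on a two-sided orbit segment of such an element. We claim no priority for that device. Lemma \ref{lem:triangle} is a nonuniform version of the coding arguments of Boyle and Lind \cite{BL}. Lemma \ref{lem:info} is a form of the affinity of entropy, and the use of cells of varying size is due to Ma\~n\'e \cite{Ma}. Treating successive scales along an expanding direction as independent trials is familiar from equidistribution arguments such as \cite{CE}. What we believe to be new is the way these are combined through the criterion of Lemma \ref{lem:crit}. For the projective factors we replace \cite{EK,KS} by the stabilizer argument of Nevo and Zimmer \cite{NZ}, in a short form that we prove in full.

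Beyond textbook material we quote two results: a pair of geometric facts about lattices (Theorem \ref{thm:lattice}) and the multiplicative ergodic theorem with its Lyapunov norms (Theorem \ref{thm:MET}).

\subsection{Setting}
Let $G$ be a connected semisimple Lie group with finite center and real rank at least $2$. After passing to a finite cover, which does not change the flag manifolds, we take $G$ to be a direct product of almost-simple groups. Let $\Gamma\subset G$ be a lattice whose projection to each factor of real rank one is dense.

Let $M$ be a compact connected manifold without boundary on which $\Gamma$ acts by $C^{1+\theta}$ diffeomorphisms, where $0<\theta\le1$. We use left actions. Inversion converts our statements into those of \cite{BRHW}, which concern right actions and the spaces $Q\backslash G$.

\subsection{Facts about roots and parabolic subgroups}\label{sec:lie}
We refer to \cite[Chapters VI and VII]{Kn}. Write
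$\lieg=\liem\oplus\liea\oplus\bigoplus_\beta\lieg^\beta$
for the restricted root decomposition of the Lie algebra of $G$. Fix a system of positive roots, and let $\lien$ be the sum of the positive root spaces. Put $A=\exp\liea$ and $N=\exp\lien$. We regard linear functionals on $\liea$ as homomorphisms $A\to\R$, and write $|s|$ for a Euclidean norm of $\log s$.

The group $P=Z_G(A)N$ is amenable. The subalgebras $\lieq\supset\liem\oplus\liea\oplus\lien$ are the \emph{standard parabolic subalgebras}, and the closed subgroups $Q\supset P$ are exactly their normalizers. We say $\lieq$ \emph{omits} the root $\beta$ if $\lieg^{-\beta}\not\subset\lieq$. The omitted roots are the positive roots whose expansion involves an omitted simple root. In particular, $\lieq$ is determined by the simple roots it omits.

A nonzero $W\in\lieg^{-\beta}$ belongs to an $\mathfrak{sl}_2$-triple for which $\lieg^{\pm\beta}$ are the spaces of weight $\pm2$ in the module $\bigoplus_c\lieg^{c\beta}$. Hence
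\begin{equation}\label{eq:sl2}
(\ad W)^2\,\lieg^\beta=\lieg^{-\beta}.
\end{equation}

We often use \emph{Mautner's lemma}: in a continuous unitary representation, a vector fixed by $s$ is fixed by every $u$ such that $s^kus^{-k}\to e$ as $k\to+\infty$ or as $k\to-\infty$.

\subsection{The numbers $r(G)$ and $m(G)$}
The \emph{resonant codimension} $\rc(\lieq)$ is the number of roots omitted by $\lieq$, counted up to positive proportionality. Let $r(G)$ be the minimum of $\rc(\lieq)$ over proper standard parabolic subalgebras.

For a simple ideal $\lieg_i$ of real rank at least $2$, let $m(\lieg_i)$ be the least resonant codimension of a parabolic subalgebra of $\lieg_i$ omitting two simple roots. In real rank one put $m(\lieg_i)=1$. Let $m(G)$ be the minimum of $m(\lieg_i)$ over the noncompact simple ideals. For example, $G=\mathrm{SL}(n+1,\R)$ has $r(G)=n$ and $m(G)=2n-1$.

\subsection{Statement of results}
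Let $m_Q$ be a smooth positive probability measure on $G/Q$, and let $\nu$ be a quasi-invariant Borel probability measure on $M$. We call $(M,\nu)$ a \emph{relatively measure-preserving extension} of $G/Q$ if, for some standard probability space $(S,\eta)$, there is an isomorphism $(M,\nu)\cong(G/Q\times S,m_Q\times\eta)$ under which $\Gamma$ acts by
$$\gamma(z,w)=(\gamma z,\kappa(\gamma,z)w),$$
where $\kappa$ is a measurable cocycle with values in $\mathrm{Aut}(S,\eta)$. The extension is \emph{finite} if $S$ is finite.

\begin{theorem}\label{thm:inv}
If $\dim M<r(G)$, then $\Gamma$ preserves a Borel probability measure on $M$.
\end{theorem}

\begin{theorem}\label{thm:fin}
If $\dim M=r(G)$, then either $\Gamma$ preserves a Borel probability measure on $M$, or there are a quasi-invariant probability measure $\nu$ and a maximal parabolic subgroup $Q$ such that $(M,\nu)$ is a finite extension of $G/Q$.
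\end{theorem}

\begin{theorem}\label{thm:ext}
If $\dim M\le m(G)$, then there are a quasi-invariant probability measure $\nu$ and a standard parabolic subgroup $Q$, possibly $G$ itself, such that $(M,\nu)$ is a relatively measure-preserving extension of $G/Q$.
\end{theorem}

The proof of Theorem \ref{thm:inv} is complete by the end of Section \ref{sec:proofinv}.

\section{The suspension space and its distortion}

\subsection{Measures on the suspension}
Let $X$ be the quotient of $G\times M$ by the relation $[g\gamma,x]=[g,\gamma x]$. The group $G$ acts continuously on $X$ by $h[g,x]=[hg,x]$, and the projection $\pi\colon X\to Y=G/\Gamma$ is proper and equivariant. Borrowing a term from \cite{GC}, we call a probability measure $\mu$ on $X$ a \emph{Haar lift} if $\pi_*\mu$ is the Haar probability measure $m_Y$. We write $\mu^y$ for its conditional measures on the fibers $\pi\inv(y)$.

Lifting $\mu$ to $G\times M$ and disintegrating over $G$ gives probability measures $\mu_g$ on $M$ with $\mu_{g\gamma}=\gamma\inv_*\mu_g$. If $\mu$ is invariant under a closed subgroup $Q$, then $\mu_g$ depends, almost everywhere, only on $Qg$. The formula $\nu_{g\inv Q}=\mu_g$ then defines a measurable family of probability measures on $M$ with
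\begin{equation}\label{eq:equiv}
\nu_{\gamma z}=\gamma_*\nu_z\qquad\text{for all $\gamma\in\Gamma$ and almost all $z\in G/Q$.}
\end{equation}
For $Q=G$ this is a $\Gamma$-invariant measure on $M$.

\subsection{Distortion along the fibers}
Let $d_G$ be a right-invariant Riemannian distance on $G$, and let $D(y)$ be the induced distance in $Y$ from $y$ to $e\Gamma$.

\begin{theorem}\label{thm:lattice}
\emph{(a)} The group $\Gamma$ is finitely generated, and the word length of $\gamma\in\Gamma$ is at most a constant times $1+d_G(e,\gamma)$.
\emph{(b)} The function $D$ belongs to $L^k(m_Y)$ for every $k<\infty$.
\end{theorem}

For irreducible lattices in groups of rank at least $2$ without compact factors, (a) is the theorem of Lubotzky, Mozes, and Raghunathan \cite{LMR}, and (b) follows from reduction theory; see \cite[\S VIII.1]{Mar} and \cite[\S5]{KM}. Both statements are insensitive to compact normal subgroups, finite index, and direct products. Our density assumption says that no irreducible component of $\Gamma$ lies in a rank-one group, so they hold for $\Gamma$.

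Fix a Riemannian metric on $M$ with injectivity radius greater than $1$. Fix also a Borel section $\sigma\colon Y\to G$ with $d_G(e,\sigma(y))\le D(y)+1$, and identify $\pi\inv(y)$ with $M$ by $x\mapsto[\sigma(y),x]$. From now on the distance $d$, the norm $|\cdot|$, the maps $\exp_p$, and the derivatives $D_pg$ all refer to the fibers. Since $\sigma$ is bounded on compact sets, every $\varphi\in C_c(X)$ is uniformly continuous for $d$, uniformly over the fibers.

\begin{lemma}\label{lem:L}
For every compact $K\subset G$ there is $C\ge1$ such that $L(p)=Ce^{CD(\pi p)}$ has the following properties. Each $g\in K$ is $L(p)$-Lipschitz on the fiber through $p$, and
\begin{equation}\label{eq:taylor}
\bigl|\exp_{gp}\inv(g\exp_pv)-D_pg\,v\bigr|\le L(p)\,|v|^{1+\theta}\qquad\text{if }|v|\le1/L(p).
\end{equation}
Moreover $|\log L(gp)-\log L(p)|\le Cd_G(e,g)$ for all $g\in G$. For every Haar lift, $\log L$ has finite moments of all orders, and almost surely $\log L(sp)=o(|s|)$ as $s\to\infty$ in $A$.
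\end{lemma}

\begin{proof}
On the fiber over $y$, the element $g$ acts as $\sigma(gy)\inv g\sigma(y)\in\Gamma$. Since $|D(gy)-D(y)|\le d_G(e,g)$, Theorem \ref{thm:lattice}(a) shows that for $g\in K$ this is a word of length $k\le C_1(1+D(y))$ in fixed generators.

The generators satisfy both estimates with some constant $C_0\ge2$ in place of $L$. The word then satisfies them with $C_0^{2k}$. Indeed, the error made at its $j$th letter is at most $C_0(C_0^{j-1}|v|)^{1+\theta}$, and it is afterwards expanded by at most $C_0^{k-j}$.

The last assertions follow from Theorem \ref{thm:lattice}(b) and the Borel--Cantelli lemma, applied along a lattice in $A$.
\end{proof}

\section{Lyapunov exponents and the separation of orbits}

\subsection{Lyapunov exponents and norms}\label{sec:exp}
Let $\mu$ be an $A$-invariant Haar lift and let $\Lambda\subset A$ be a lattice. By Lemma \ref{lem:L}, the logarithmic norms of the linear cocycle $D_ps$, $s\in\Lambda$, have all moments. The higher-rank Oseledets theorem therefore applies. We quote it from \cite[Part 1, Theorem 2.4, Proposition 2.7, Lemma 2.8]{Zd}; these statements about linear cocycles are all that we take from \cite{Zd}.

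\begin{theorem}\label{thm:MET}
On a $\Lambda$-invariant conull set $X_0$ there are a measurable $\Lambda$-invariant splitting $\bigoplus_iE_i(p)$ of the tangent space to the fiber, and distinct linear functionals $\lambda_i$ depending measurably and $\Lambda$-invariantly on $p$, such that
\begin{equation}\label{eq:MET}
\log|D_ps\,v|=\lambda_i(s)+o(|s|)\qquad(0\ne v\in E_i(p),\ s\to\infty\text{ in }\Lambda).
\end{equation}
Write $v^i$ for the $E_i$-component of $v$. For each $\eta>0$ there are measurable norms $\|\cdot\|_p$ and a measurable function $\ell\ge1$ such that, for $s\in\Lambda$,
\begin{gather*}
\|v\|_p=\max_i\|v^i\|_p,\qquad \ell(p)\inv|v|\le\|v\|_p\le\ell(p)|v|,\qquad \ell(sp)\le e^{\eta|s|}\ell(p),\\
e^{\lambda_i(s)-\eta|s|}\|v^i\|_p\le\|D_ps\,v^i\|_{sp}\le e^{\lambda_i(s)+\eta|s|}\|v^i\|_p.
\end{gather*}
\end{theorem}

The $\lambda_i$ are the \emph{fiberwise exponents} at $p$. There are at most $\dim M$ of them. Since $\log L(sp)=o(|s|)$, formula \eqref{eq:MET} persists as $s\to\infty$ in $A$, so the exponents do not depend on $\Lambda$. For the same reason, the identity $D_{zp}s\circ D_pz=D_{sp}z\circ D_ps$ shows that the exponents at $zp$ and at $p$ agree for $z\in Z_G(A)$.

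For the rest of this section we assume that the set of exponents is almost surely constant. The next lemma is the only place where the H\"older condition is used.

\begin{lemma}\label{lem:step}
Let $F\subset\Lambda$ be finite and symmetric, and let $0<\eps<1$. After discarding a null set from $X_0$, there are norms $\|v\|_p=\max_i\|v^i\|_p$ and a measurable function $\rho\colon X_0\to(0,1]$ such that for $p\in X_0$ and $s\in F$:
\begin{enumerate}
\item[(a)] $\rho(p)|v|\le\|v\|_p\le\rho(p)\inv|v|$ and $\rho(sp)\ge e^{-\eps}\rho(p)$;
\item[(b)] if $|v|\le\rho(p)$, then $w=\exp_{sp}\inv(s\exp_pv)$ is defined, and for every $i$
$$\bigl|\,\|w^i\|_{sp}-e^{\lambda_i(s)}\|v^i\|_p\,\bigr|\le\eps\|v\|_p .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take $L$ for $K=F$, and apply Theorem \ref{thm:MET} with a small $\eta$. Replacing $\ell$ by its maximum with $\sup_{s\in\Lambda}e^{-\eta|s|}L(sp)$, we may assume $\ell\ge L$. Put $\rho=(\eps/4)^{1/\theta}\ell^{-3/\theta}$.

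If $\eta$ is small enough, then (a) holds, $\ell(sp)\le2\ell(p)$ for $s\in F$, and the inequality in (b) holds with $D_ps\,v$ in place of $w$ and $\eps/2$ in place of $\eps$. Finally, \eqref{eq:taylor} gives
$$\|w-D_ps\,v\|_{sp}\le2\ell(p)^3|v|^\theta\|v\|_p\le\tfrac\eps2\|v\|_p.\qedhere$$
\end{proof}

\subsection{An orbit segment of $a$ controls an orbit segment of $b$}
Suppose that $a,b\in\Lambda$ satisfy
\begin{equation}\label{eq:dom}
\lambda_i(b)\le|\lambda_i(a)|\qquad\text{for all }i.
\end{equation}
Let $0<\eps<1/3$ be so small that $e^{\lambda_i(a)}>1+2\eps$ whenever $\lambda_i(a)>0$. Take $\rho$ from Lemma \ref{lem:step} with $F=\{a^{\pm1},b^{\pm1}\}$.

\begin{lemma}\label{lem:triangle}
Let $p\in X_0$, and let $n$ be so large that $e^{-\eps n}\le\rho(p)^3$. Suppose $p'$ lies in the fiber through $p$ and
$$d(a^jp,a^jp')\le\rho(a^jp)\quad(|j|\le n),\qquad d(a^{\pm n}p,a^{\pm n}p')\le e^{-9\eps n}.$$
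Then $d(b^kp,b^kp')\le e^{-\eps n}$ for $0\le k\le n$.
\end{lemma}

\begin{proof}
We may assume $p'\neq p$. Consider the triangle of elements $s=a^jb^k$ with $k\ge0$ and $|j|+k\le n$. On it we have $\rho(sp)\ge e^{-\eps n}\rho(p)$. Write $v_s=\exp_{sp}\inv(sp')$ when this is defined, and omit the base points from the norms.

\emph{The base of the triangle.} Put $x_j=\|v_{a^j}\|$. Suppose $x_j>(1+\eps)x_{j-1}$ for some $|j|<n$, and choose $i$ with $\|v^i_{a^j}\|=x_j$. By Lemma \ref{lem:step}(b),
$$e^{\lambda_i(a)}x_{j-1}\ge x_j-\eps x_{j-1}>x_{j-1},$$
so $\lambda_i(a)>0$. Applying (b) once more gives $x_{j+1}\ge(e^{\lambda_i(a)}-\eps)x_j>(1+\eps)x_j$.

Thus the sequence $x_j$ grows by a factor of at most $1+\eps$ per step up to some index, and increases from then on. Since $x_{\pm n}\le\rho(p)\inv e^{-8\eps n}$, we obtain
$$x_j\le\max\{(1+\eps)^{2n}x_{-n},\,x_n\}\le\rho(p)\inv e^{-6\eps n}\qquad(|j|\le n).$$

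\emph{The higher rows.} We show by induction on $k$ that every $s=a^jb^k$ in the triangle satisfies
\begin{equation}\label{eq:rows}
\|v_s\|\le\rho(p)\inv e^{-6\eps n+3\eps k}.
\end{equation}
Note that \eqref{eq:rows} implies
\begin{equation}\label{eq:close}
d(sp,sp')\le\rho(p)^{-2}e^{-2\eps n}\le e^{-\eps n}\rho(p)\le\rho(sp),
\end{equation}
so that Lemma \ref{lem:step}(b) applies at $sp$.

Assume \eqref{eq:rows} on row $k$, and let $s=a^jb^k$ with $|j|+k<n$. Put $B=\max_ie^{|\lambda_i(a)|}\|v_s^i\|$, so that $B\ge\|v_s\|$. By \eqref{eq:dom} and Lemma \ref{lem:step}(b),
$$\|v_{bs}\|\le(1+\eps)B,\qquad\max\{\|v_{as}\|,\|v_{a\inv s}\|\}\ge(1-\eps)B.$$
As $(1+\eps)/(1-\eps)\le e^{3\eps}$, this proves \eqref{eq:rows} on row $k+1$. The lemma is \eqref{eq:close} for $s=b^k$.
\end{proof}

\section{Conditional entropy and a criterion for invariance}

We write $H$ for Shannon entropy with natural logarithms. For a finite-valued random variable $\tau$, the conditional mutual information is $I(\tau;\xi\mid\calY)=H(\tau\mid\calY)-H(\tau\mid\xi,\calY)$. It equals $H(\xi\mid\calY)-H(\xi\mid\tau,\calY)$ when $H(\xi\mid\calY)$ is finite.

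\subsection{Orbits reveal conserved quantities slowly}

\begin{lemma}\label{lem:info}
Let $T$ be an invertible measure-preserving transformation of a probability space, and let $\calY$ be a $T$-invariant $\sigma$-algebra. Let $\tau_0,\tau_1,\dots$ be $T$-invariant random variables such that $\tau_n$ takes at most $2^n$ values and is a function of $\tau_{n+1}$. Let $\xi$ be a countably valued random variable, and put $\xi_j=\xi\circ T^j$. If $H(\xi_1\mid\xi_0,\calY)<\infty$, then
$$I(\tau_n;\xi_{-n},\dots,\xi_n\mid\calY)=o(n).$$
\end{lemma}

\begin{proof}
For $j\ge1$ put $H_j(m)=H(\xi_0\mid\xi_{-1},\dots,\xi_{-j},\tau_m,\calY)$. These numbers are finite and nonincreasing in both $j$ and $m$. By invariance and the chain rule,
\begin{equation}\label{eq:chain}
I(\tau_m;\xi_{-n},\dots,\xi_n\mid\calY)=I(\tau_m;\xi_0\mid\calY)+\sum_{j=1}^{2n}\bigl(H_j(0)-H_j(m)\bigr).
\end{equation}
The left side is at most $m\log2$ for every $n$. Hence $\lim_jH_j(m)$ equals $H_\infty=\lim_jH_j(0)$ for each $m$, and so $H_j(m)\ge H_\infty$ for all $j$ and $m$. For $m=n$, the sum in \eqref{eq:chain} is therefore at most $\sum_{j\le2n}(H_j(0)-H_\infty)=o(n)$.

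For the remaining term, let $F$ be a finite set of values of $\xi$. Reveal first whether $\xi\in F$, together with its value if so. This gives
$$I(\tau_n;\xi_0\mid\calY)\le\log(\#F+1)+\mathbb P(\xi\notin F)\,n\log2.$$
As $F$ is arbitrary, this term is $o(n)$ too.
\end{proof}

\subsection{Invariance from the digits of a random translation}\label{sec:digits}
Let $\mu$ be an $A$-invariant Haar lift. Fix a root $\beta$, a vector $W\in\lieg^\beta$, and an element $b\in A$ with $\beta(b)=\log2$. The flow $u_t=\exp(tW)$ satisfies $bu_tb\inv=u_{2t}$.

Let $(p,t)\in X\times[0,1)$ have law $\mu\times\mathrm{Leb}$, and put
$$q=u_{-t}p,\qquad y=\pi(q),\qquad\tau_k=2^{-k}\lfloor2^kt\rfloor,\qquad t_k=2^k(t-\tau_k).$$
Thus $\tau_k$ records the first $k$ binary digits of $t$, and $t_k\in[0,1)$ records the others. Since $m_Y$ is invariant under the flow, \emph{$y$ is independent of $t$}. Also
\begin{equation}\label{eq:renorm}
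b^ku_{\tau_k}=u_{-t_k}b^ku_t,\qquad\text{so that}\qquad b^ku_{\tau_k}q=u_{-t_k}b^kp.
\end{equation}

\begin{lemma}\label{lem:crit}
Suppose that for every $\delta>0$ there are countably valued random variables $R_n$, and points $q_n\in\pi\inv(y)$ that are measurable functions of $(y,R_n)$, such that
\begin{enumerate}
\item[(a)] $I(\tau_n;R_n\mid y)\le\delta n$ for all large $n$;
\item[(b)] $\max_{0\le k<n}d(b^ku_{\tau_k}q,\,b^ku_{\tau_k}q_n)\to0$ almost surely.
\end{enumerate}
Then $\mu$ is invariant under the flow $u_t$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c(X)$ with $|\varphi|\le1$, and put $f(t)=\int\varphi(u_{-t}p)\,d\mu(p)$. Let $\chi_k=1$ if $t_k<1/2$ and $\chi_k=-1$ otherwise, so that $\chi_k$ is the $(k+1)$st digit of $t$ written as a sign. The pair $(b^kp,t_k)$ has the same law as $(p,t)$. By \eqref{eq:renorm}, for every $k$,
\begin{equation}\label{eq:bias}
\Ex\bigl[\chi_k\,\varphi(b^ku_{\tau_k}q)\bigr]=\int_0^{1/2}f-\int_{1/2}^1f=:c.
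\end{equation}

We claim that $c=0$. Since $H(\tau_n\mid y)=n\log2$, hypothesis (a) gives, for large $n$,
$$\sum_{k<n}H(\chi_k\mid\tau_k,R_n,y)=H(\tau_n\mid R_n,y)\ge n(\log2-\delta).$$
Choose $k=k(n)<n$ for which the summand is at least $\log2-\delta$. A random sign with mean $x$ has entropy at most $\log2-x^2/2$. Hence $\Ex[\chi_k\mid\tau_k,R_n,y]$ has $L^2$-norm at most $\sqrt{2\delta}$. As $b^ku_{\tau_k}q_n$ is a function of $(\tau_k,R_n,y)$, it follows that
$$\bigl|\Ex[\chi_k\,\varphi(b^ku_{\tau_k}q_n)]\bigr|\le\sqrt{2\delta}.$$
By (b) and bounded convergence, this expectation differs from \eqref{eq:bias} by $o(1)$ as $n\to\infty$. So $|c|\le\sqrt{2\delta}$ for every $\delta>0$, which proves the claim.

Replacing $\varphi$ by $\varphi\circ s$, where $s\in A$, replaces $f(t)$ by $f(e^{\beta(s)}t)$. Thus, for every $x>0$, the mean of $f$ over $[0,x]$ equals its mean over $[0,x/2]$. Iterating and using the continuity of $f$, we find that this mean is $f(0)$. Hence $f$ is constant on $[0,\infty)$, and $\mu$ is invariant.
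\end{proof}

\section{Main propositions and proofs of Theorems \ref{thm:inv}, \ref{thm:fin}, and \ref{thm:ext}}

\subsection{Invariance along non-resonant roots}

\begin{proposition}\label{prop:nonres}
Let $\mu$ be an $A$-invariant Haar lift whose fiberwise exponents $\lambda_i$ are almost surely constant. If no $\lambda_i$ is a positive multiple of the root $\beta$, then $\mu$ is invariant under $\exp\lieg^\beta$.
\end{proposition}

\begin{proof}
Fix $W\in\lieg^\beta$ and use the notation of Section \ref{sec:digits}. Choose $a\ne e$ in $\ker\beta\subset A$ such that $\lambda_i(a)\neq0$ whenever $\lambda_i$ is not a multiple of $\beta$. The remaining exponents are nonpositive multiples of $\beta$, so they satisfy $\lambda_i(b)\le0$. After replacing $a$ by a power, \eqref{eq:dom} holds.

The elements $a$ and $b$ are linearly independent, so they lie in a lattice $\Lambda\subset A$. Given $\delta>0$, take $\eps$ and $\rho$ as in Lemma \ref{lem:triangle}, with $20\eps\dim M<\delta$. Take $L$ from Lemma \ref{lem:L} for $K=\{a\}\cup\{u_t:|t|\le1\}$. We verify the hypotheses of Lemma \ref{lem:crit}.

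\emph{The record $R_n$.} For each integer $h\ge0$ fix a maximal $e^{-h}$-separated set $\calN_h\subset M$. Fix also a Borel map $z_h\colon X\to\calN_h$ that moves the $M$-coordinate of each point by less than $e^{-h}$. By comparing volumes, a ball of radius $xe^{-h}$ with $x\ge1$ contains $O(x^{\dim M})$ points of $\calN_h$. In particular $\#\calN_h=O(e^{h\dim M})$.

The map $T(p,t)=(ap,t)$ preserves $\mu\times\mathrm{Leb}$ and each $\tau_n$. Because $a$ commutes with $u_t$, we have $q\circ T=aq$ and $y\circ T=ay$. Define random variables
$$h=\bigl\lceil\log\bigl(2L(q)/\rho(p)\bigr)\bigr\rceil,\qquad\xi=(h,z_h(q)),\qquad\xi_j=\xi\circ T^j.$$
With $l=\lceil10\eps n\rceil$, put
$$R_n=\bigl(\xi_{-n},\dots,\xi_n,\ z_l(a^{-n}q),\ z_l(a^nq)\bigr).$$

\emph{Verification of} (a). The difference $h\circ T-h$ is bounded, by Lemmas \ref{lem:L} and \ref{lem:step}(a). Once $y$ and $\xi_0$ are known, the point $aq$ lies in a known ball of radius $L(q)e^{-h}$. This leaves $O(L(q)^{\dim M})$ possible values for $\xi_1$. Since $L(q)$ depends only on $y$ and $\log L(q)$ is integrable, $H(\xi_1\mid\xi_0,y)<\infty$. Lemma \ref{lem:info} now gives
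$$I(\tau_n;R_n\mid y)\le o(n)+2\log\#\calN_l\le20\eps n\dim M+o(n).$$

\emph{Verification of} (b). Each entry of $R_n$ says that some $a^jq$ lies in a specified open ball of $M$. Fix a dense sequence in $M$, and let $q_n\in\pi\inv(y)$ be its first point that satisfies all these conditions in place of $q$. The conditions are open, and $q$ satisfies them. So $q_n$ exists, and it is a measurable function of $(y,R_n)$.

Put $p'=u_tq_n$, a point in the fiber through $p$. The map $u_t$ carries $a^jq$ and $a^jq_n$ to $a^jp$ and $a^jp'$, and it is $L(a^jq)$-Lipschitz on their fiber. Hence
\begin{align*}
d(a^jp,a^jp')&\le2L(a^jq)\,e^{-h\circ T^j}\le\rho(a^jp)\qquad(|j|\le n),\\
d(a^{\pm n}p,a^{\pm n}p')&\le2L(a^{\pm n}q)\,e^{-10\eps n}.
\end{align*}
Almost surely, the last bound is at most $e^{-9\eps n}$ for large $n$. Lemma \ref{lem:triangle} then gives $d(b^kp,b^kp')\le e^{-\eps n}$ for $0\le k\le n$. Applying $u_{-t_k}$ and using \eqref{eq:renorm}, we get
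$$\max_{0\le k<n}d(b^ku_{\tau_k}q,\,b^ku_{\tau_k}q_n)\le e^{-\eps n}\max_{0\le k<n}L(b^kp)\longrightarrow0.\qedhere$$
\end{proof}

\subsection{The stabilizer of a $P$-invariant measure and the proof of Theorem \ref{thm:inv}}\label{sec:proofinv}
The Haar lifts form a nonempty compact convex set on which $G$ acts. Since $P$ is amenable, some of them are $P$-invariant. \emph{For the rest of the paper, $\mu$ is an extreme point of the set of $P$-invariant Haar lifts, $Q\supset P$ is its stabilizer in $G$, and $\lieq$ is the Lie algebra of $Q$.}

By Mautner's lemma, a $P$-invariant function in $L^2(Y)$ is invariant under all root groups, and hence is constant. So the normalized restriction of $\mu$ to a $P$-invariant set is again a Haar lift, and extremality shows that $\mu$ is $P$-ergodic.

The set of fiberwise exponents is a $Z_G(A)$-invariant function on $(X,\mu)$, by Section \ref{sec:exp}. It is $N$-invariant by Mautner's lemma, and therefore almost surely constant. By Proposition \ref{prop:nonres}, whenever $\lieq$ omits $\beta$, some exponent is a positive multiple of $-\beta$. There are at most $\dim M$ exponents, so we have proved the following.

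\begin{claim}\label{claim:count}
We have $\rc(\lieq)\le\dim M$. If equality holds, then every fiberwise exponent is a positive multiple of a negative root.
\end{claim}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
If $\dim M<r(G)$, then $\rc(\lieq)<r(G)$, so $Q=G$. Now \eqref{eq:equiv} gives a $\Gamma$-invariant probability measure on $M$.
\end{proof}

\subsection{Finite fibers and an equivariant map}
The function $p\mapsto\mu^{\pi p}(\{p\})$ is $P$-invariant, hence almost surely constant. So either almost every $\mu^y$ has no atoms, or there is $k$ such that almost every $\mu^y$ is uniform on $k$ points. In the second case we say that $\mu$ has \emph{finite fibers}. The next two propositions are proved in Section \ref{sec:last}.

\begin{proposition}\label{prop:finite}
If some $s\in A$ has $\lambda_i(s)<0$ for all $i$, then $\mu$ has finite fibers.
\end{proposition}

Let $\mathrm{Gr}(\lieg)$ be the space of all linear subspaces of $\lieg$, with the adjoint action of $G$.

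\begin{proposition}\label{prop:map}
Suppose that either
\begin{enumerate}
\item[(i)] $\lieq$ omits at most one simple root of each simple ideal of $\lieg$, and none of an ideal of real rank one; or
\item[(ii)] $\mu$ has finite fibers.
\end{enumerate}
Then there is a $G$-equivariant Borel map $\Psi\colon X\to\mathrm{Gr}(\lieg)$, defined everywhere, such that $\Psi(p)=\lieq$ for $\mu$-almost every $p$.
\end{proposition}

\subsection{Proofs of Theorems \ref{thm:fin} and \ref{thm:ext}}
If $Q=G$, then there is an invariant measure and both theorems hold. Assume $Q\neq G$.

If $\rc(\lieq)=\dim M$, then by Claim \ref{claim:count} all exponents are negative on the open positive Weyl chamber. By Proposition \ref{prop:finite}, condition (ii) holds.

Under the hypothesis of Theorem \ref{thm:fin} we are in this case, since $r(G)\le\rc(\lieq)\le\dim M=r(G)$. Moreover $Q$ is then maximal, because enlarging $\lieq$ strictly decreases its resonant codimension. Under the hypothesis of Theorem \ref{thm:ext}, the only other possibility is $\rc(\lieq)<m(G)$. Then (i) holds by the definition of $m(G)$. So Proposition \ref{prop:map} applies in all cases.

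Define $\psi(x)=\Psi([e,x])$. This map is $\Gamma$-equivariant, and $\Psi([g,x])=\Ad(g)\psi(x)$. Hence, for almost every $g$, we have $\psi=\Ad(g\inv)\lieq$ almost everywhere with respect to $\mu_g$. Identify $G/Q$ with the orbit of $\lieq$. In the notation of \eqref{eq:equiv}, we have shown that $\nu_z$ is carried by $\psi\inv(z)$ for almost every $z$.

Put $\nu=\int\nu_z\,dm_Q(z)$. By \eqref{eq:equiv} this measure is quasi-invariant. Also $\psi_*\nu=m_Q$, and the $\nu_z$ are the conditional measures of $\nu$ over $\psi$. They are almost all without atoms, or almost all uniform on $k$ points. Rokhlin's theorem \cite{Ro} therefore gives an isomorphism $(M,\nu)\cong(G/Q\times S,m_Q\times\eta)$ that takes $\psi$ to the first projection and $\nu_z$ to $\delta_z\times\eta$. Here $S$ is an interval or a set of $k$ points, respectively.

Since $\psi$ is equivariant, $\Gamma$ acts by a skew product over $G/Q$. By \eqref{eq:equiv}, the maps between fibers preserve $\eta$. This proves Theorem \ref{thm:ext}. In the setting of Theorem \ref{thm:fin} the set $S$ is finite, so that theorem follows as well.\qed

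\section{Proofs of Propositions \ref{prop:finite} and \ref{prop:map}}\label{sec:last}

\subsection{Contraction and the proof of Proposition \ref{prop:finite}}
The argument is a standard one; compare \cite{RW}. Apply Lemma \ref{lem:step} with $F=\{s^{\pm1}\}$ and with $\eps$ so small that $e^{\lambda_i(s)}+\eps\le e^{-2\eps}$ for all $i$. If $p\in X_0$ and $d(p,p')\le\rho(p)^3$, then induction on $n$ gives
$$\|\exp_{s^np}\inv(s^np')\|_{s^np}\le e^{-2\eps n}\rho(p)^2,\qquad d(s^np,s^np')\le e^{-\eps n}\rho(p)\le\rho(s^np).$$
So almost every $\mu^y$ gives positive mass to a ball whose images under $s^n$ have diameters tending to zero.

Let $w_r(y)$ be the supremum of the $\mu^y$-masses of open balls of radius $r$. We have just shown that $w(y)=\inf_{r>0}\liminf_nw_r(s^ny)$ is positive almost everywhere. By Fatou's lemma and the invariance of $m_Y$, we have $\int w_r\,dm_Y\ge\int w\,dm_Y>0$ for all $r>0$. As $r\to0$, the number $w_r(y)$ decreases to the largest mass of an atom of $\mu^y$. Hence atoms occur with positive probability, and $\mu$ has finite fibers.\qed

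\subsection{Two preliminary claims}
Orthogonal complements in $\lieg$ are taken with respect to the Killing form.

\begin{claim}\label{claim:lie}
If $\lieh$ is a subalgebra containing $\liea\oplus\lien$, then $\lieh+\lieh^\perp$ is a standard parabolic subalgebra. It contains the same root spaces as $\lieh$.
\end{claim}

\begin{proof}
Being $\ad\liea$-invariant, $\lieh$ is the sum of $\lieh\cap\liem$, $\liea$, and its intersections with the root spaces. By \eqref{eq:sl2}, it contains every root space that it meets nontrivially. So $\lieh+\liem$ is a standard parabolic subalgebra. The Killing form is definite on $\liem$, and $\lieh^\perp$ is the sum of the orthogonal complement of $\lieh\cap\liem$ in $\liem$ and some positive root spaces. Hence $\lieh+\lieh^\perp=\lieh+\liem$.
\end{proof}

Fix a simple root $\alpha$. Choose $a\in A$ such that $\alpha(a)=0$ and all other simple roots are positive at $a$. Let $U^+\subset N$ and $U^-$ be the unipotent subgroups expanded and contracted by conjugation by $a$, and let $Z$ be the centralizer of $a$. Then $Z$ contains $\exp\lieg^{\pm\alpha}$. By the Bruhat decomposition, multiplication is a diffeomorphism from $U^-\times Z\times U^+$ onto a conull open subset of $G$.

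\begin{claim}\label{claim:erg}
If $\mu$ has finite fibers, then every $a$-invariant function on $(X,\mu)$ is $N$-invariant.
\end{claim}

\begin{proof}
We first show that an $a$-invariant $f\in L^2(Y)$ is $A$-invariant. By Mautner's lemma, $f$ is invariant under the normal subgroup $G''$ generated by $U^+$ and $U^-$. This subgroup contains all noncompact factors of $G$, and we are done, unless $\alpha$ belongs to a rank-one factor $G_i$.

In that case $G=G''\times G_i\times C$ with $C$ compact. View $f$ as a function on $G$. The right translations fixing it form a closed subgroup containing $G''\Gamma$, which we write as $G''\times J$ with $J\subset G_i\times C$. The projection of $J$ to $G_i$ is closed and dense, hence onto. By Levi's theorem, the Lie algebra of $J$ contains a subalgebra projecting isomorphically onto $\lieg_i$. This subalgebra projects trivially to the compact Lie algebra of $C$, so $G_i\subset J$. As $G_i$ is normal, $f$ is also invariant under $G_i$ on the left. Thus $f$ is $A$-invariant.

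Now let $B\subset X$ be $a$-invariant, and for $s\in A$ put $f_s(y)=\mu^y(B\triangle sB)$. This function is $a$-invariant, hence $A$-invariant. Therefore
$$f_{ss'}(y)\le f_s(y)+f_{s'}(s\inv y)=f_s(y)+f_{s'}(y),$$
and so $f_s\le nf_{s^{1/n}}$. The nonzero values of these functions are at least $1/k$, where $k$ is the number of atoms. Hence
$$m_Y\{f_s>0\}\le m_Y\{f_{s^{1/n}}>0\}\le k\,\mu(B\triangle s^{1/n}B)\longrightarrow0\qquad(n\to\infty).$$
So $B$ is $A$-invariant, and then $N$-invariant by Mautner's lemma.
\end{proof}

\subsection{Stabilizers and the proof of Proposition \ref{prop:map}}
The idea of this proof comes from \cite{NZ}. For each simple root $\alpha$ omitted by $\lieq$ we construct an equivariant Borel map $\Psi_\alpha\colon X\to\mathrm{Gr}(\lieg)$. Almost surely, its value will be a fixed parabolic subalgebra $\lieq_\alpha\supset\lieq$ that still omits $\alpha$. Then $\bigcap_\alpha\lieq_\alpha=\lieq$, so $\Psi=\bigcap_\alpha\Psi_\alpha$ is as required. Fix $\alpha$, and take $a$, $U^\pm$, and $Z$ as above.

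\emph{Empirical measures.} Let $\mathcal M$ be the compact metrizable space of measures on $X$ of mass at most $1$, with the weak-$*$ topology. Define a Borel map $\calE\colon X\to\mathcal M$ by
$$\calE(p)=\lim_{n\to\infty}\frac1n\sum_{k<n}\delta_{a^kp},$$
with $\calE(p)=0$ where the limit does not exist. For \emph{every} $p$ we have $\calE(ap)=\calE(p)$, and $\calE(vzp)=z_*\calE(p)$ for $v\in U^-$ and $z\in Z$. By Birkhoff's theorem, $\mu=\int\calE\,d\mu$.

By Mautner's lemma and Fubini's theorem, almost every $p$ satisfies $\calE(up)=\calE(p)$ for almost every $u\in U^+$. For such $p$,
\begin{equation}\label{eq:cell}
\calE(vzu\,p)=z_*\calE(p)\qquad\text{for all $v\in U^-$, all $z\in Z$, and almost all $u\in U^+$.}
\end{equation}

\emph{The map $\Psi_\alpha$.} Consider the measurable maps $G\to\mathcal M$ modulo null sets, with the topology of local convergence in measure. They form a Polish space on which $G$ acts continuously by right translation. The assignment $p\mapsto\Phi_p$, where $\Phi_p(g)=\calE(gp)$, is a Borel equivariant map from $X$ to this space.

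Let $\lies(p)$ be the Lie algebra of the stabilizer of $\Phi_p$. It is a Borel function of $p$, since the set of pairs $(\Phi,W)$ such that $\exp(\R W)$ fixes $\Phi$ is closed. Let $\lieh(p)$ be the normalizer of $\lies(p)$ in $\lieg$, and put
$$\Psi_\alpha(p)=\lieh(p)+\lieh(p)^\perp.$$
The maps $\lies$, $\lieh$, and $\Psi_\alpha$ are Borel and equivariant on all of $X$. Since $Z$ normalizes $U^+$, formula \eqref{eq:cell} shows that for almost every $p$:
\begin{enumerate}
\item[(S1)] $U^+$ fixes $\Phi_p$;
\item[(S2)] an element of $Z$ fixes $\Phi_p$ if and only if it fixes $\calE(p)$.
\end{enumerate}

\emph{The map $\Psi_\alpha$ is almost surely constant.} Let $W$ lie in $\liea$ or in a root space contained in $\lieq$. The flow $\exp(tW)$ preserves $\mu$, and hence the law of $\lies(p)$. Since $\ad W$ has real eigenvalues, every orbit of this flow in $\mathrm{Gr}(\lieg)$ converges as $t\to\infty$, as one sees from the leading term in Pl\"ucker coordinates. Recurrent points are therefore fixed. By Poincar\'e recurrence, $W\in\lieh(p)$ almost surely.

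By Claim \ref{claim:lie}, $\Psi_\alpha(p)$ is almost surely a standard parabolic subalgebra containing $\lieq$. Such subalgebras are fixed by $P$. By ergodicity, $\Psi_\alpha$ has an almost sure value $\lieq_\alpha$.

\emph{The subalgebra $\lieq_\alpha$ omits $\alpha$.} Suppose not. Then $\lieg^{-\alpha}\subset\lieh(p)$ almost surely, by Claim \ref{claim:lie}. We first show that $\lieg^\alpha\subset\lies(p)$ almost surely.

In case (i), let $\lieg_i$ be the simple ideal to which $\alpha$ belongs. Then $\lieq_\alpha$ omits no simple root of $\lieg_i$. So $\lieh(p)$ contains all root spaces of $\lieg_i$, and hence $\lieg_i$ itself. Thus $\lies(p)\cap\lieg_i$ is an ideal of $\lieg_i$. It is nonzero by (S1), because $\lieg_i$ has a second simple root. Hence $\lies(p)\supset\lieg_i\supset\lieg^\alpha$.

In case (ii), let $u\in\exp\lieg^\alpha\subset Z\cap N$. Claim \ref{claim:erg} gives $u_*\calE(p)=\calE(up)=\calE(p)$ almost surely. Using a countable dense set of such $u$, and then (S2), we again get $\lieg^\alpha\subset\lies(p)$.

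In both cases, since $\lieg^{-\alpha}$ normalizes $\lies(p)$, formula \eqref{eq:sl2} yields $\lieg^{-\alpha}\subset\lies(p)$. By (S2), $\exp\lieg^{-\alpha}$ fixes almost every $\calE(p)$, and so it fixes $\mu=\int\calE\,d\mu$. This contradicts the fact that $\lieq$ omits $\alpha$.\qed

\end{document}
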